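# The parametric argument principle: counterexamples and a short proof of a corrected form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agranovsky's parametric argument principle asserts that two homological conditions on a real-analytic family of analytic discs force its complex rank to drop everywhere. The aim of this work was a simpler proof at full strength. No such proof exists, because the statement is false. We give explicit polynomial counterexamples. We then prove the same conclusion, in three short steps, under one additional hypothesis, which is also necessary. Finally we show that the principle's best-known application, the real-analytic strip theorem for general Jordan curves, is false as well.

## 1. Introduction

### 1.1. The statement

Let $\Delta$ be the unit disc and $M$ a closed connected oriented $k$-manifold. A *family* is a $C^1$ map $\Phi:\overline\Delta\times M\to\mathbb C^n$ such that each $\Phi(\cdot,t)$ is holomorphic and nonconstant in $\Delta$. (In [1] these discs are immersed.) Put
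$$X=\Phi(\overline\Delta\times M),\qquad \Lambda=\Phi(S^1\times M).$$
We always assume that $\Lambda$ is a submanifold, possibly with boundary, of real dimension $d\le n$.

Following [1, Definition 4.1], call $\Phi$ *regular* if:

- the partial differential $d_t\Phi$ has real rank $k$ everywhere;
- $\Phi|_{S^1\times M}$ has rank $d$ over $\Lambda\setminus\partial\Lambda$ and rank $d-1$ over $\partial\Lambda$.

Let $\operatorname{rank}_{\mathbb C}d\Phi$ be the dimension of the complex span of $\partial_\zeta\Phi,\partial_{t_1}\Phi,\dots,\partial_{t_k}\Phi$, in local coordinates on $M$. Homology and cohomology have real coefficients. The two hypotheses and the conclusion are:

- **(H1)** $\Phi_*:H_{k+1}(S^1\times M)\to H_{k+1}(\Lambda)$ is zero.
- **(H2)** $\Phi_*:H_k(\overline\Delta\times M)\to H_k(X)$ is not zero.
- **(C)** $\operatorname{rank}_{\mathbb C}d\Phi<d$ everywhere on $\overline\Delta\times M$.

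**Statement A** (the main theorem of [1], Theorem 5.1). *If $\Phi$ is a regular real-analytic family and $H_{k-2}(M)=0$, then (H1) and (H2) imply (C).*

We use the following observation repeatedly. If $\Phi$ is regular, $u\in S^1\times M$ and $b=\Phi(u)\notin\partial\Lambda$, then
$$\operatorname{rank}_{\mathbb C}d\Phi(u)=\dim_{\mathbb C}(T_b\Lambda+iT_b\Lambda).\tag{1}$$
This number equals $d$ exactly when $T_b\Lambda$ is *totally real*, that is, contains no complex line.

### 1.2. Previous work

Statement A develops Agranovsky's papers [2, 3]. The argument in [1] stratifies the zero set of a Jacobian and applies Stokes' formula to a logarithmic current. I know of no essentially different argument and of no earlier correction.

The main motivation is the *strip problem*: if $f$ extends holomorphically inside every curve of a one-parameter family of Jordan curves, must $f$ be holomorphic? Under natural hypotheses the answer is yes for:

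- rotation-invariant families (Globevnik [5]);
- families of circles (Agranovsky–Globevnik [4], Tumanov [8]);
- translates of a symmetric real-analytic curve (Globevnik [6]).

Theorem 1 of [2] and Corollary 11.2 of [1] assert a positive answer for real-analytic $f$ and every regular real-analytic family whose closed Jordan domains have no common point.

### 1.3. What is new

Regularity forces $d=k+1$ or $d=k$. Statement A fails in both cases.

**Theorem 1.** *There are families of embedded discs that satisfy every hypothesis of Statement A but not (C), with:*

- *(a) $M=S^3$ and $d=n=4$;*
- *(b) $M=S^3$, $d=4$, $n=5$, and $\Lambda$ totally real at every point;*
- *(c) $M=S^3\times S^3$, $d=k=6$ and $n=7$.*

The repair is to require that the coordinate $d$-forms have a continuous phase on $\Lambda$, including at their zeros.

- **(H3)** For each $\eta=dz_{i_1}\wedge\dots\wedge dz_{i_d}$ there is a continuous $\sigma:\Lambda\to S^1$ such that $\eta(V)=\sigma(b)\overline{\eta(V)}$ for every $b\in\Lambda$ and every $d$-tuple $V$ of vectors in $T_b\Lambda$.

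**Theorem 2.** *For every family, (H1), (H2) and (H3) imply (C). Conversely, for a regular family, (C) implies (H3).*

The first assertion needs neither real-analyticity, nor regularity, nor $H_{k-2}(M)=0$. By the converse, any additional hypothesis that repairs Statement A must, together with the original ones, imply (H3).

**Corollary 3.** *Let $\Phi$ be a regular family with $n=d$ that satisfies (H1) and (H2). Then some tangent space of $\Lambda$ contains a complex line. If moreover $\Lambda$ is a CR manifold, meaning that $\dim(T_b\Lambda\cap iT_b\Lambda)$ is constant, then (C) holds.*

So Statement A is true when $n=d$ and $\Lambda$ is CR. By Theorem 1(a) and (b), neither restriction can be dropped.

Our last result concerns the strip problem. Write $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Theorem 4.** *There is a real-analytic family of conformal embeddings $\Psi(\cdot,t):\overline\Delta\to\mathbb C$, $t\in\mathbb T$, arbitrarily $C^2$-close to $e^{it}(2+\zeta)$, and there are positive integers $N,p$, such that the non-holomorphic polynomial*
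$$f(z)=\bigl(\bar z+N^2(z/2)^N\bigr)^p$$
*extends holomorphically inside every curve $\Psi(S^1,t)$.*

*The family is regular, its curves cover a closed annular domain, and two of its closed Jordan domains are disjoint. The graphs of the extensions form a counterexample to Statement A with $k=1$ and $d=n=2$.*

Thus [2, Theorem 1] and [1, Corollary 11.2] are false. No result of [1, 2, 3] is used in our proofs.

## 2. Proof of Theorem 1

For $w\in\mathbb C^2$ put $w^\perp=(\bar w_2,-\bar w_1)$. The map $w\mapsto w^\perp$ is a conjugate-linear isometry, and $w^\perp$ is Hermitian-orthogonal to $w$.

### Example (a)

For $t$ in the unit sphere $S^3\subset\mathbb C^2$ define
$$\boxed{\ \Phi(\zeta,t)=\bigl(\zeta t,\ (1+\zeta^2)t+g(t)\bigr)\in\mathbb C^2\times\mathbb C^2,\qquad g(t)=\tfrac12(\bar t_1t_2,\ t_1\bar t_2).\ }$$
On $S^3$ we have
$$g(e^{i\psi}t)=g(t),\qquad |g|<\tfrac12,\qquad |dg(v)|\le |v|/\sqrt2 .$$
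Here $k=3$ and $H_{k-2}(S^3)=0$. The first component shows that each disc is embedded.

**The boundary image and (H1).** For $\zeta=e^{i\psi}$ we have $1+\zeta^2=2\zeta\cos\psi$. Hence
$$\Phi(e^{i\psi},t)=\lambda(e^{i\psi}t,\,2\cos\psi),\qquad \lambda(z,s)=(z,\ sz+g(z)).$$
The map $\lambda$ is a real-analytic embedding of $S^3\times[-2,2]$, and its image is $\Lambda$. So $d=4$ and $H_4(\Lambda)=0$, which gives (H1).

**Regularity.** The map $(\psi,t)\mapsto(e^{i\psi}t,2\cos\psi)$ has rank $4$ over $|s|<2$ and rank $3$ over $s=\pm2$. For $\zeta\ne0$, the first component of $\Phi$ shows that $d_t\Phi$ is injective. For $\zeta=0$, we have $d_t\Phi(v)=(0,v+dg(v))$, which is injective because $\|dg\|<1$.

**(H2).** Let $\pi(z,w)=z+w^\perp$. Then
$$\pi(\Phi(\zeta,t))=\zeta t+\overline{(1+\zeta^2)}\,t^\perp+g(t)^\perp .$$
The sum of the first two terms has squared norm
$$|\zeta|^2+|1+\zeta^2|^2\ \ge\ |\zeta|^2+(1-|\zeta|^2)^2\ \ge\ \tfrac34 .$$
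Since $|g|<\frac12$, the map $\pi$ sends $X$ into $\mathbb C^2\setminus\{0\}$.

At $\zeta=i$ the composite is $t\mapsto it+g(t)^\perp$. This is homotopic in $\mathbb C^2\setminus\{0\}$ to $t\mapsto it$, so it is nonzero on $H_3$. Hence (H2) holds.

**Failure of (C).** Take $\zeta=i$ and $t=(1,0)$. The derivative in $\zeta$, and the derivatives along the tangent vectors $(i,0)$, $(0,1)$, $(0,i)$ of $S^3$, are
$$(1,0,2i,0),\quad(-1,0,0,0),\quad(0,i,\tfrac12,\tfrac12),\quad(0,-1,\tfrac i2,-\tfrac i2).$$
The fourth vector minus $i$ times the third is $(0,0,0,-i)$, so the four vectors span $\mathbb C^4$. Thus $\operatorname{rank}_{\mathbb C}d\Phi=4=d$ at this point. **This disproves Statement A.**

### Example (b)

Append the fifth coordinate $|t_1|^2$ to $\Phi$. The new boundary image is parametrized by
$$\tilde\lambda(z,s)=(z,\ sz+g(z),\ |z_1|^2).$$
Regularity and (H1) hold as before, and (H2) follows by projecting to $\mathbb C^4$.

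The complexified tangent space of $S^3\times[-2,2]$ has the basis $T,L,\partial_s,\bar L$. Here $T$ generates $z\mapsto e^{i\psi}z$, and $L=\bar z_2\partial_{z_1}-\bar z_1\partial_{z_2}$. In $\mathbb C^2\times\mathbb C^2\times\mathbb C$,
$$T\tilde\lambda=(iz,*,*),\qquad L\tilde\lambda=(z^\perp,*,*),$$
$$\partial_s\tilde\lambda=(0,z,0),\qquad \bar L\tilde\lambda=\bigl(0,\tfrac12(z_2^2,-z_1^2),z_1z_2\bigr).$$
These vectors are dependent only if $z_1z_2=0$ and $z_1^3+z_2^3=0$, which is impossible on $S^3$. So the boundary image is totally real everywhere, and (C) fails by (1).

### Example (c)

For $(x,t)\in S^3\times S^3$ put
$$a=\zeta x+x^\perp,\qquad c=\bar x+\zeta\,\overline{x^\perp},\qquad \Phi=(a,\ c_1t,\ c_2t,\ |t_1|^2)\in\mathbb C^7 .$$
The first component runs along the complex tangent lines of a sphere, as in Nagel–Rudin [7]. It shows that the discs are embedded. Here $k=6$ and $H_4(M)=0$.

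**Regularity and (H1).** We have $|a|^2=|c|^2=1+|\zeta|^2$. For fixed $\zeta$, the map $x\mapsto a$ is a real-linear similarity and $c\ne0$. Hence $\Phi(\zeta,\cdot)$ is an embedding.

If $|\zeta|=1$, then $c=\zeta\bar a$. Setting $z=\zeta t$, we see that $\Phi(\zeta,\cdot)$ is a diffeomorphism onto
$$\Lambda=\{(a,\ \bar a_1z,\ \bar a_2z,\ |z_1|^2):\ |a|^2=2,\ |z|=1\}.$$
So $\Phi$ is regular, $d=6$, and $H_7(\Lambda)=0$.

**(H2).** Write the coordinates of $\mathbb C^7$ as $(a,u,v,y)$. On $X$, the vector $u+v^\perp=c_1t+\bar c_2t^\perp$ has norm $|c|$. Thus $(a,u+v^\perp)$ maps $X$ into $(\mathbb C^2\setminus\{0\})^2$. At $\zeta=0$ the composite is
$$(x,t)\mapsto(x^\perp,\ \bar x_1t+x_2t^\perp).$$
This is a diffeomorphism of $S^3\times S^3$, so (H2) holds.

**Failure of (C).** On $\Lambda$ we have $z=\frac12(a_1u+a_2v)$. Where $z_1z_2\neq0$, we also have
$$\bar a_1=u_1/z_1,\quad \bar a_2=v_1/z_1,\quad \bar z_1=y/z_1,\quad \bar z_2=(1-y)/z_2 .$$
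So near such a point, $a_j$, $z_j$ and their conjugates are all restrictions of holomorphic functions. On a complex line in $T_b\Lambda$, the forms $da_j$ and $dz_j$ would be both complex-linear and conjugate-linear, hence zero. This is impossible, since $(a,z)$ embeds $\Lambda$. By (1), the complex rank there is $6=d$. ∎

## 3. Proof of Theorem 2

The Jacobian $J$ below, its zero at the origin, its phase, and the pairing with a class detecting (H2) are Agranovsky's ideas [1, 2]. Step 2 is the classical uniqueness argument for a Riemann–Hilbert problem of index zero. We never need to examine the zero set of $J$.

Fix $\eta$ and $\sigma$ as in (H3), and let $\varphi=\Phi|_{S^1\times M}$.

**Step 1. The winding number $\mu$ of $\sigma\circ\varphi(\cdot,t)$ is zero.**

The number $\mu$ does not depend on $t$, because $M$ is connected. Let $\alpha\in H^1(\Lambda)$ be the pullback by $\sigma$ of the standard generator of $H^1(S^1)$. By (H2), there is $\omega\in H^k(X)$ with $\langle\omega,\Phi_*[\{0\}\times M]\rangle=1$.

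The class $\varphi^*(\omega|_\Lambda)$ extends to $\overline\Delta\times M$, so it is pulled back from $M$. By (H1) and the Künneth formula,
$$0=\bigl\langle\alpha\smile\omega|_\Lambda,\ \varphi_*[S^1\times M]\bigr\rangle=\bigl\langle\varphi^*\alpha\smile\varphi^*(\omega|_\Lambda),\ [S^1\times M]\bigr\rangle=\pm\mu .$$

**Step 2. The minors containing $\partial_\zeta\Phi$ vanish.**

Fix $t$ and indices $j_1,\dots,j_{d-1}$, and put
$$J(\zeta)=\eta\bigl(i\zeta\,\partial_\zeta\Phi,\ \partial_{t_{j_1}}\Phi,\dots,\partial_{t_{j_{d-1}}}\Phi\bigr)(\zeta,t).$$
Differentiating Cauchy's formula in $t$ shows that each $\partial_{t_j}\Phi$ is holomorphic in $\zeta$. So $J$ is holomorphic in $\Delta$, continuous on $\overline\Delta$, and $J(0)=0$.

On $S^1$ all $d$ vectors are tangent to $\Lambda$, so $J^2=(\sigma\circ\varphi)|J|^2$. By Step 1, $\sigma\circ\varphi(\cdot,t)=e^{i\beta}$ with $\beta$ real and continuous.

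By trigonometric approximation, choose a polynomial $h(\zeta)$ with $|\beta-\operatorname{Im}h|<\pi/2$ on $S^1$. The mean value property gives
$$0=\operatorname{Re}\bigl(J^2e^{-h}\bigr)(0)=\frac1{2\pi}\int_{S^1}|J|^2e^{-\operatorname{Re}h}\cos(\beta-\operatorname{Im}h)\,|d\zeta| .$$
The cosine is positive, so $J\equiv0$.

**Step 3. The rank drops.**

Suppose that $\operatorname{rank}_{\mathbb C}d\Phi\ge d$ somewhere. This is an open condition and the discs are nonconstant, so it also holds at a point where $\zeta\,\partial_\zeta\Phi\ne0$.

At that point, $i\zeta\,\partial_\zeta\Phi$ together with some $d-1$ of the vectors $\partial_{t_j}\Phi$ is independent over $\mathbb C$. Some coordinate form $\eta$ is nonzero on these $d$ vectors, contradicting Step 2. This proves (C).

**The converse.** If $\Phi$ is regular and (C) holds, then by (1) every $\eta$ vanishes on $T_b\Lambda$ at interior points $b$. By continuity it vanishes at all points. So $\sigma=1$ satisfies (H3). ∎

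**Proof of Corollary 3.** Up to sign there is only one form, $\eta=dz_1\wedge\dots\wedge dz_n$. It vanishes on $T_b\Lambda$ exactly when $T_b\Lambda$ contains a complex line.

Suppose this never happens. Then $\sigma(b)=\eta(V)/\overline{\eta(V)}$ is independent of the real basis $V$ of $T_b\Lambda$ and is continuous. Theorem 2 gives (C), which contradicts (1).

If $\Lambda$ is CR, it follows that every tangent space contains a complex line. Then (H3) holds with $\sigma=1$, and Theorem 2 gives (C). ∎

## 4. Proof of Theorem 4

We start from the classical fact that $\bar z$ extends meromorphically inside a Jordan curve that is a conformal polynomial image of the circle. For circles, this is the starting point of [4, 8]. We arrange that the extension of $\bar z+P(z)$ has a small cluster of zeros outnumbering its poles. A high power of it can then be freed of its pole by an exponentially small change. We absorb that change by moving the curves.

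**Notation.** Let $A=\{\frac12\le|\zeta|\le2\}$. Let $B$ be the Banach algebra of functions continuous on $A$ and holomorphic in its interior, with the supremum norm. Put $h^*(\zeta)=\overline{h(1/\bar\zeta)}$, so that $h^*=\bar h$ on $S^1$.

Split Laurent series as $h=h_++h_-$, where $h_+$ contains the powers $\zeta^j$ with $j\ge-5$. Both projections are bounded, by Cauchy's formula. The range $B_+$ of the first consists of those $G\in B$ for which $\zeta^5G$ extends holomorphically to $|\zeta|<2$.

### Step 1. A cluster of zeros

Put
$$P(z)=N^2(z/2)^N,\qquad \Psi^0_t(\zeta)=e^{it}(2+\zeta)-32N^{-3}e^{-iNt}\zeta^5,$$
$$G^0_t=P\circ\Psi^0_t+(\Psi^0_t)^*\in B_+ .$$
The $C^2$ distance from $\Psi^0$ to $e^{it}(2+\zeta)$ on $\overline\Delta\times\mathbb T$ is $O(1/N)$.

Substitute $\zeta=2\xi/N$. Uniformly in $t$ and for bounded $\xi$, as $N\to\infty$,
$$N^{-2}e^{-iNt}\xi^5G^0_t(2\xi/N)=\xi^5\bigl(1+\xi/N+O(N^{-8})\bigr)^N-1+O(1/N)\ \longrightarrow\ \xi^5e^\xi-1 .$$

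The transcendental entire function $\xi^5e^\xi$ vanishes at only one point. By Picard's theorem it takes the value $1$ infinitely often. Choose $r_0$ so that $\xi^5e^\xi-1$ has no zeros on $|\xi|=r_0$ and has $m\ge6$ zeros inside. Zeros are always counted with multiplicity.

Put $\delta=2r_0/N$. Let $U\subset B_+$ be the open set of those $G$ for which $\zeta^5G$ has no zeros on $|\zeta|=\delta$ and exactly $m$ zeros inside. By Rouché's theorem, for all large $N$,
$$G^0_t\in U\ \text{ for every }t,\qquad \delta\le2^{-3m-6}.$$
Fix such an $N$, as large as we please. From now on only $p$ varies.

### Step 2. Removing the pole from a high power

For $G\in U$, let $w$ be the monic polynomial whose roots are these $m$ zeros. Its coefficients depend holomorphically on $G$, since the power sums of its roots are contour integrals over $|\zeta|=\delta$.

Put $\rho=w/\zeta^5$. Let $q$ be the polynomial consisting of the nonnegative powers of $\zeta$ in $\rho^p$. Since $m\ge6$,
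$$|\rho|\le(2\delta)^m\delta^{-5}\le2^m\delta\ \text{ on }|\zeta|=\delta,\qquad |\rho|\ge4^{-m}2^{-5}\ \text{ on }A .$$
For $\zeta\in A$, it follows that
$$|\rho(\zeta)^p-q(\zeta)|=\Bigl|\frac1{2\pi i}\int_{|\tau|=\delta}\frac{\rho(\tau)^p}{\zeta-\tau}\,d\tau\Bigr|\le(2^m\delta)^p .$$
Therefore
$$\|q/\rho^p-1\|\le(2^{3m+5}\delta)^p\le2^{-p}.$$

Using the principal root, define
$$R_p(G)=G\cdot\bigl((q/\rho^p)^{1/p}-1\bigr).$$
The map $R_p:U\to B$ is holomorphic and satisfies
$$\|R_p(G)\|\le2^{1-p}\|G\|,\tag{2}$$
$$\bigl(G+R_p(G)\bigr)^p=q\cdot(\zeta^5G/w)^p .\tag{3}$$
The right side of (3) is holomorphic in the whole disc $|\zeta|<2$.

### Step 3. Absorbing the error

For $E\in B$ define
$$\Psi_{t,E}=\Psi^0_t+(E_-)^*,\qquad G_{t,E}=P\circ\Psi_{t,E}+(\Psi^0_t)^*-E_+ .$$
The function $(E_-)^*$ contains only powers $\zeta^j$ with $j\ge6$. So $\Psi_{t,E}$ is holomorphic in $|\zeta|<2$, and $G_{t,E}\in B_+$. By construction,
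$$P\circ\Psi_{t,E}+\Psi_{t,E}^*=G_{t,E}+E .\tag{4}$$

The map $(t,E)\mapsto G_{t,E}$ is a trigonometric polynomial in $t$ and a continuous real polynomial in $E$. The set $\{G_{t,0}:t\in\mathbb T\}$ is a compact subset of $U$. Choose $\varepsilon>0$ so that, for $\|E\|\le\varepsilon$, all $G_{t,E}$ lie in a bounded set at positive distance from $B_+\setminus U$.

Consider the real-analytic map
$$K_p(t,E)=R_p(G_{t,E}).$$
By (2) and Cauchy's estimates for $R_p$, the map $K_p$ and its derivatives of order at most two are $O(2^{-p})$ on $\mathbb T\times\{\|E\|\le\varepsilon\}$. For large $p$, therefore, $K_p(t,\cdot)$ is a contraction of this ball into its interior.

Let $E(t)$ be its unique fixed point. By the analytic implicit function theorem, $E$ is real-analytic on $\mathbb T$. Differentiating $E(t)=K_p(t,E(t))$ twice shows that $E$, $E'$ and $E''$ are $O(2^{-p})$.

Now set
$$\Psi_t=\Psi_{t,E(t)},\qquad F_t=(P\circ\Psi_t+\Psi_t^*)^p .$$
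By (4), the fixed point equation and (3), $F_t$ extends holomorphically to $|\zeta|<2$. On $S^1$,
$$F_t=(P\circ\Psi_t+\overline{\Psi_t})^p=f\circ\Psi_t .\tag{5}$$

Both $\Psi_t$ and $F_t$ are real-analytic curves in the Banach space of bounded holomorphic functions on $|\zeta|<2$. Hence $\Psi(\zeta,t)=\Psi_t(\zeta)$ and $F(\zeta,t)=F_t(\zeta)$ are jointly real-analytic. Taking first $N$ and then $p$ large makes $\Psi$ as $C^2$-close as we like to $e^{it}(2+\zeta)$ on $\overline\Delta\times\mathbb T$.

### Step 4. The geometric hypotheses

For a close enough approximation, $\operatorname{Re}(e^{-it}\partial_\zeta\Psi)>0$. So each $\Psi_t$ embeds $\overline\Delta$, and by (5), $F_t\circ\Psi_t^{-1}$ is the required extension of $f$. Also $\Psi$ and $\partial_t\Psi$ never vanish, and $\Psi_0(\overline\Delta)\cap\Psi_\pi(\overline\Delta)=\emptyset$.

Write $\Psi(e^{i\psi},t)=re^{i\theta}$. For fixed $\psi$, the map $t\mapsto\theta$ has degree one and derivative close to $1$. So $(\psi,\theta)$ are real-analytic coordinates on the torus.

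In these coordinates, $r$ is $C^2$-close to $|2+e^{i\psi}|$. Hence $r(\cdot,\theta)$ has exactly two critical points, a nondegenerate minimum and a nondegenerate maximum. Their values $r_-(\theta)<r_+(\theta)$ are real-analytic in $\theta$. The curves therefore cover exactly the annular domain
$$\Omega=\{re^{i\theta}:\ r_-(\theta)\le r\le r_+(\theta)\}.$$
The map $\Psi|_{S^1\times\mathbb T}$ has rank $2$ over the interior of $\Omega$ and rank $1$ over $\partial\Omega$. This is the regularity required in [1] and [2].

Finally, let $\Phi=(\Psi,F)$. By (5), $\Lambda$ is the graph of $f$ over $\Omega$. So $\Phi$ is regular, with $k=1$ and $d=n=2$, and $H_{k-2}(\mathbb T)=0$ trivially.

- (H1) holds because $H_2(\Omega)=0$.
- (H2) holds because the first coordinate maps $X$ into $\mathbb C\setminus\{0\}$ and $\Psi(0,t)=2e^{it}$.
- (C) fails by (1). Indeed, the graph is totally real wherever $\partial f/\partial\bar z=p(\bar z+P(z))^{p-1}$ is nonzero, which is a dense subset of $\Omega$. ∎

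## 5. Where the original argument breaks

These remarks are not used above. The argument in [1] first derives that the image of the zero set of $J(\zeta,t)$ is null-homologous in $X$. It then claims that this image is homologous to a positive multiple of $\Phi_*[\{0\}\times M]$. Two steps behind the second claim are invalid.

**Zeros that fill whole discs.** In [1, §6.4], components $\overline\Delta\times Z$ with $\dim Z=k-2$ are discarded because $H_{k-2}(M)=0$. In example (a), with the frame $T,\operatorname{Re}L,\operatorname{Im}L$, the Jacobian is a nonzero constant times
$$\zeta^2(1-\zeta^2)(t_1^3+t_2^3).$$
The discarded part consists of three solid tori lying over Hopf circles. These circles bound in $S^3$, but $\Phi$ folds each solid torus into a 3-sphere that does not bound in $X$. Indeed, its image under $\pi$ has degree $\pm1$ about the origin, because $\zeta+1/\zeta$ maps $\Delta$ bijectively onto the Riemann sphere minus $[-2,2]$.

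**Zeros that reach the boundary.** In [1, §6.7], the remaining zeros are said to contribute positively because their branches are oriented by $M$. But branches can end on $S^1\times M$. They then do not form a cycle in $\overline\Delta\times M$, and only their images close up. The orientation of $M$ does not control the class of the resulting cycle in $X$. This is the relevant step for Theorem 4, where $J$ vanishes on no whole disc.

The derivation in [1] of the real-analytic Globevnik–Stout conjecture, on complex lines tangent to a convex hypersurface, also passes through Statement A. That derivation is therefore invalid. We neither prove nor disprove the conjecture itself. The theorems in [4, 5, 6, 8] are not affected.
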